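\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\volp}{{\rm vol}^{\perp}}
\newcommand{\cut}{{\backslash\backslash}}
\newcommand{\bdy}{\partial}
\newcommand{\voct}{v_{\rm oct}}
\newcommand{\vtet}{v_{\rm tet}}

\title[Right-angled polyhedra and the algebraic part]{Right-angled polyhedra and the algebraic part of an alternating link}
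\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The right-angled volume of Champanerkar, Kofman and Purcell is a lower bound for the hyperbolic volume of an alternating link, but it ignores the algebraic part of the link. We prove that it remains a lower bound after adding the volume of an explicit number of regular ideal octahedra, read from the algebraic part. The new bound is at least as large as both the right-angled volume and the bound of Lackenby and Agol--Storm--Thurston. It is asymptotically sharp on a family for which each of these gives only two thirds of the volume. We also prove that the right-angled volume equals the hyperbolic volume for exactly three links.
\end{abstract}

\maketitle

\section{Introduction}

An alternating diagram breaks into polyhedral pieces and algebraic pieces, and there is a volume estimate suited to each kind. Let $L$ be a hyperbolic link with a reduced, prime, twist-reduced alternating diagram, whose regions are coloured red and blue. Let $t$ be the twist number, and let $r$ and $b$ count the red and blue regions that are not bigons, so that $r+b=t+2$. Work of Lackenby~\cite{Lackenby} and of Agol, Storm and Thurston~\cite{AST} gives
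\begin{equation}\label{Eq:AST}
\vol(L)\ \geq\ \voct\,(\max\{r,b\}-2)\ \geq\ \frac{\voct}{2}\,(t-2),
\end{equation}
where $\voct\approx 3.66386$ is the volume of the regular ideal octahedron. Champanerkar, Kofman and Purcell~\cite{CKP} attach to the polyhedral pieces a list of right-angled ideal polyhedra $P_1,\dots,P_n$, the \emph{Andreev polyhedra}, and prove
\begin{equation}\label{Eq:CKP}
\vol(L)\ \geq\ \volp(L):=2\sum\nolimits_i\vol(P_i).
\end{equation}
The second bound can be nearly twice the first, but it vanishes on all Montesinos links. Can one use \eqref{Eq:CKP} on the polyhedral pieces and \eqref{Eq:AST} on the algebraic pieces, and add the results? This problem is left open in \cite[Section~5.4]{CKP}.

We show that the two contributions do add. We also prove the conjecture that closes \cite{CKP}, on when \eqref{Eq:CKP} is an equality.

\subsection*{Geometry}
Both bounds begin by cutting the link complement along the blue checkerboard surface. For \eqref{Eq:AST} one then applies Miyamoto's inequality~\cite{Miyamoto}. For \eqref{Eq:CKP} one doubles and cuts again along the red faces, a method that originates in~\cite{CKPgmax}. The second cut turns the algebraic pieces into $I$-bundles and Seifert fibered spaces, and their volume is lost. In Section~\ref{Sec:geometry}, we set up a framework in which the second cut may be made along other disks.

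\subsection*{Topology}
Changing a disk system in a handlebody changes the associated Whitehead graphs by splicing, as in Manning~\cite{Manning}. In Section~\ref{Sec:topology}, we leave one red face glued and cut instead along a family of disks around it. This keeps every Andreev polyhedron, and releases one extra ball. Because the faces of an alternating link are glued with a rotation, the extra ball has definite volume. This is the main new step.

\subsection*{Combinatorics}
Tutte~\cite{Tutte} decomposed any nonseparable graph into $3$-connected graphs, cycles and bonds. For a Tait graph, the $3$-connected pieces give the Andreev polyhedra, and the others make up the algebraic part. In Section~\ref{Sec:combinatorics}, we use this decomposition to order the changes of disks so that their gains accumulate.

\vspace{.1in}

Suppose $P_i$ has $r_i$ red faces, $b_i$ blue faces and $c_i$ ideal vertices. Define
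\[
a_R=(r-2)-\sum\nolimits_i(r_i-2),\qquad a_B=(b-2)-\sum\nolimits_i(b_i-2),
\]
and $a(L)=\max\{a_R,a_B\}$. We will see that $a_R$ and $a_B$ are nonnegative, and that $a(L)$ is a link invariant.

\begin{named}{Theorem~\ref{Thm:Main}}
For any hyperbolic alternating link $L$,
\[
\vol(L)\ \geq\ \volp(L)+\voct\,a(L)\ \geq\ \volp(L)+\frac{\voct}{2}\Big((t-2)-\sum\nolimits_i(c_i-2)\Big).
\]
The middle term is at least as large as each of the bounds \eqref{Eq:AST} and \eqref{Eq:CKP}.
\end{named}

\subsection*{Equality and sharpness}
Gan~\cite{Gan} observed that $\volp(L)=\vol(L)$ for the alternating links whose projections are the $1$-skeleta of the octahedron, the cuboctahedron and the icosidodecahedron. It is conjectured in \cite[Section~5.5]{CKP} that there are no others.

\begin{named}{Theorem~\ref{Thm:Equality}}
A hyperbolic alternating link $L$ satisfies $\volp(L)=\vol(L)$ if and only if it is one of these three links. In particular, $\volp(K)<\vol(K)$ for every hyperbolic alternating knot $K$.
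\end{named}

The proof combines Gan's classification of totally geodesic checkerboard surfaces with a rigidity theorem of Calegari, Freedman and Walker~\cite{CFW}. That theorem assumes acylindricity, and we remove this assumption by passing to a finite cover.

In Theorem~\ref{Thm:Sharp}, we give links on which the new bound is asymptotic to the volume, while the better of \eqref{Eq:AST} and \eqref{Eq:CKP} is asymptotic to two thirds of it. Other lower bounds are known for special families, such as two-bridge links~\cite{GueritaudFuter}, highly twisted links~\cite{FKP08}, and links assembled from tangles of known volume~\cite{AdamsEtAl}. On those families they may exceed ours.

\section{Geometry}\label{Sec:geometry}

\subsection{Background on cutting and doubling}
Our $3$-manifolds are compact and orientable, and may be disconnected. We call one hyperbolic if its interior has a complete hyperbolic metric of finite volume. The Gromov norm $\|M\|$ then satisfies $\vtet\|M\|=\vol(M)$, where $\vtet$ is the volume of the regular ideal tetrahedron. The norm is multiplicative under finite covers and vanishes on graph manifolds. It is subadditive under gluing along tori, and additive when the tori are incompressible; see \cite{BBFIPP}.

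For a properly embedded surface $S\subset M$, let $M\cut S$ be the complement of an open regular neighbourhood of $S$. Let $D(M\cut S)$ be its double along the frontier of that neighbourhood.

\begin{theorem}[{\cite[Theorem~9.1]{AST}}]\label{Thm:AST}
If $M$ is hyperbolic and $S$ is a properly embedded $\pi_1$-injective surface, then $\|M\|\geq\frac12\|D(M\cut S)\|$.
\end{theorem}

One-sided surfaces are allowed. Replacing such a surface by the frontier of its neighbourhood only adds a circle bundle to the double.

\begin{lemma}\label{Lem:AST}
The same inequality holds if $M$ is irreducible with nonempty incompressible torus boundary, and $S$ is two-sided and $\pi_1$-injective with no disk or sphere components.
\end{lemma}

\begin{proof}
Isotope $S$ to meet the JSJ tori minimally. It then meets each piece $M_j$ in a $\pi_1$-injective surface $S_j$. The manifold $D(M\cut S)$ is obtained by gluing the $D(M_j\cut S_j)$ along tori. If $M_j$ is Seifert fibered, the components of $S_j$ are horizontal, vertical or boundary parallel, so $\|D(M_j\cut S_j)\|=0$. If $M_j$ is hyperbolic, Theorem~\ref{Thm:AST} applies. Hence
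\[
\|D(M\cut S)\|\leq\sum\|D(M_j\cut S_j)\|\leq 2\sum\|M_j\|=2\|M\|.\qedhere
\]
\end{proof}

\subsection{Checkerboard complexes}
A \emph{plane graph} is a graph embedded in $S^2$, possibly with multiple edges. We write $|H|$ for the number of vertices of $H$. A connected plane graph is \emph{nonseparable} if it has at least two edges, no loops and no cut vertices. Equivalently, every face is bounded by a cycle of length at least two.

View $S^2$ as the boundary of a ball. Thicken the vertices of $H$ to red disks and its edges to rectangular \emph{bands}, and colour the rest of each face blue. Denote this marked ball by $Q(H)$. It is a truncated $4$-valent ideal polyhedron, in which the bands are the truncated vertices.

\begin{definition}
A \emph{checkerboard complex} $N$ is made from finitely many balls $Q(H_j)$, with each $H_j$ nonseparable, by gluing some of the red disks in pairs. The gluing maps reverse orientation and match the ends of bands. The other red disks are \emph{free}.

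Take four copies of $N$ indexed by $(\ZZ/2)^2$. Glue along the blue faces the copies that differ only in the first coordinate, and glue along the free disks those that differ only in the second. The result $\widehat N$ has torus boundary, tiled by bands. Set
\[
V(N)=\tfrac14\,\vtet\,\|\widehat N\|.
\]
\end{definition}

Note that $V(N)$ depends only on the manifold $N$ and the pattern on its boundary. It does not depend on how $N$ is divided into balls. The next lemma adapts the familiar square complex of an alternating link.

\begin{lemma}\label{Lem:NPC}
The manifold $\widehat N$ is irreducible and has incompressible boundary. The preimage in $\widehat N$ of any set of glued disks is a two-sided $\pi_1$-injective surface with no disk or sphere components.
\end{lemma}

\begin{proof}
In $\widehat N$, four balls surround each arc along which a red disk meets a blue face. So the dual complex $Z$ is a square complex, and it is a spine of $\widehat N$. The link of a vertex of $Z$ has a node for each vertex and each face of some $H_j$, and an edge for each corner. This graph is bipartite. It has no double edges, since the faces of $H_j$ are bounded by cycles. Thus $Z$ is nonpositively curved. In particular $\widehat N$ is aspherical, and so irreducible by the Poincar\'e conjecture.

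Each component of the preimage of a glued disk is a sphere with at least two holes, and retracts onto a hyperplane of $Z$. Each boundary torus, with the square tiling dual to the bands, maps to $Z$ by a local isometry. Indeed, the four faces around a band give an embedded $4$-cycle in the link, which has no chords because the link is bipartite and simple. Hyperplanes and local isometries are $\pi_1$-injective \cite[Proposition~II.4.14]{BH}.
\end{proof}

Suppose a simple closed curve meets a nonseparable plane graph $H$ in just two vertices $x,y$, and has edges on both sides. Replacing one side or the other by a single edge $xy$ gives nonseparable graphs $H'$ and $H''$. We say that $H$ is their \emph{$2$-sum}, and that it \emph{splits} at $x,y$.

\begin{lemma}\label{Lem:Moves}
Let $N$ be a checkerboard complex.
\begin{enumerate}
\item If $N'$ is obtained by ungluing some pairs of red disks, which become free, then $V(N)\geq V(N')$.
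\item Suppose $Q(H)$ is a ball of $N$, and $H$ splits into $H',H''$ at two free vertices. If $N'$ is obtained by replacing $Q(H)$ with $Q(H')\sqcup Q(H'')$, then $V(N)=V(N')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $S\subset\widehat N$ be the preimage of the disks. Then $D(\widehat N\cut S)$ consists of eight copies of $N'$, indexed by $(\ZZ/2)^3$. The three coordinates correspond to the blue faces, the old free disks and the new free disks. Since red disks are disjoint, adding the last two coordinates defines a double cover $D(\widehat N\cut S)\to\widehat{N'}$. Now apply Lemmas~\ref{Lem:NPC} and~\ref{Lem:AST}.

For (2), the splitting curve bounds a disk in $Q(H)$ whose sides are alternately free and blue. Its four copies form a torus in $\widehat N$. Cutting along this torus gives $\widehat{N'}$, with the two sides of the disk becoming the bands of the new edges. By Lemma~\ref{Lem:NPC} for $N'$, the torus is incompressible, so the norms agree.
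\end{proof}

\begin{definition}\label{Def:NHX}
Let $X$ be a set of vertices of a nonseparable plane graph $H$. Let $Q(H)^+$ be a copy of $Q(H)$, and let $Q(H)^-$ be its mirror image. For each vertex $z\notin X$, list the edges at $z$ in counterclockwise order as $f_1,\dots,f_d$, and glue $z^+$ to $z^-$ so that $f_i^+$ meets $f_{i+1}^-$, with indices modulo $d$. Call the resulting complex $N(H,X)$.
\end{definition}

The \emph{red Tait graph} of a diagram has a vertex in each red region and an edge through each crossing. It is nonseparable when the diagram is reduced and prime.

\begin{lemma}\label{Lem:Link}
Let $L$ be a hyperbolic link with exterior $M$ and a reduced, prime alternating diagram. Let $H$ be the red Tait graph and $B$ the blue checkerboard surface. Then
\[
\vol(L)\ \geq\ \tfrac12\,\vtet\|D(M\cut B)\|\ =\ V(N(H,\emptyset)).
\]
\end{lemma}

\begin{proof}
The surface $B$ is $\pi_1$-injective \cite{MT}, so the inequality is Theorem~\ref{Thm:AST}. The two checkerboard polyhedra are $Q(H)^\pm$, and their red faces are glued with a rotation by one edge, all in the same sense \cite{Menasco}. After reflecting if necessary, $M\cut B=N(H,\emptyset)$. There are no free disks, so the manifold $\widehat N$ is two copies of $D(M\cut B)$.
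\end{proof}

\subsection{Identifying the polyhedra}
Splitting $H$ repeatedly expresses it as a $2$-sum of graphs called \emph{skeletons}, which are arranged in a tree. The edges created by splitting are \emph{virtual}, and each pair of them joins two \emph{adjacent} skeletons. The edges of $H$ itself are \emph{real}. A \emph{bond} is a graph with two vertices and at least three edges.

\begin{definition}
A \emph{decomposition} of $H$ is such an expression in which every skeleton is a $3$-connected simple graph, a bond, or a cycle of length at least two, and no two cycles are adjacent.
\end{definition}

A nonseparable graph with at least three edges has a unique decomposition in which every cycle has length at least three and no two bonds are adjacent \cite{Tutte, CE}. This is its \emph{Tutte decomposition}. We will use two elementary facts. First, $|H|-2$ is additive under $2$-sums. Second, the degree of a vertex in $H$ is at least its degree in any skeleton containing it. So a vertex of a skeleton that is not a cycle has degree at least three in $H$.

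If $K$ is a $3$-connected simple plane graph, Andreev's theorem \cite[Theorem~4.7]{CKP} realizes $Q(K)$ as a right-angled ideal polyhedron $P_K$, and $V(Q(K))=\vol(P_K)$. Following Atkinson~\cite{Atkinson}, double $P_K$ along its red faces. This gives a hyperbolic manifold with totally geodesic boundary and Euler characteristic $\chi=2-|K|$. Miyamoto~\cite{Miyamoto} proved that the volume of such a manifold is at least $-\voct\chi$. Hence
\begin{equation}\label{Eq:Miyamoto}
2\vol(P_K)\geq\voct\,(|K|-2).
\end{equation}

For a graph $H$ with a given decomposition, let $w(H)=\sum\vol(P_K)$, summed over the $3$-connected skeletons.

For a Tait graph, splitting curves correspond to curves meeting the diagram in four points, and cycles and bonds correspond to $(2,q)$-torus links. The Andreev polyhedra are obtained by splitting along a maximal family of such curves and discarding the $(2,q)$-torus links \cite[Lemma~2.10, Theorems~3.7 and~4.11]{CKP}. Splitting a cycle or a bond further produces only cycles and bonds. So the Andreev polyhedra are the $P_K$ of the Tutte decomposition, and
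\begin{equation}\label{Eq:volp}
\volp(L)=2w(H).
\end{equation}

\begin{lemma}\label{Lem:NoCycles}
Let $J$ be a nonseparable plane graph with at least three edges, in which no two faces have three vertices in common. Then $V(Q(J))\geq\frac12\voct(|J|-2)$.
\end{lemma}

\begin{proof}
A cycle in the Tutte decomposition would give two faces of $J$ containing all of its vertices. So there are no cycles. Bonds contribute nothing to $|J|-2$, so $|J|-2=\sum(|K|-2)$ over the $3$-connected skeletons. Apply Lemma~\ref{Lem:Moves}(2) and \eqref{Eq:Miyamoto}.
\end{proof}

\section{Topology}\label{Sec:topology}

We now describe the change of disks. We begin with the extra ball that it produces. This is the one place where the rotation in Definition~\ref{Def:NHX} is used.

\begin{lemma}\label{Lem:TwoTrees}
Let $G$ be a nonseparable plane graph with a vertex $z$, such that $G-z$ is a tree $\tau$ with $k\geq1$ edges. Suppose every vertex of $\tau$ has degree at least three in $G$. Glue $Q(G)^+$ to $Q(G)^-$ along $z$ only, as in Definition~\ref{Def:NHX}. The result is $Q(J)$ for a nonseparable plane graph $J$, and
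\[
V(Q(J))\geq k\,\voct.
\]
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_d$ be the edges at $z$ in cyclic order. Since $\tau$ has no cycles, every face of $G$ meets $z$. So the faces are $\phi_1,\dots,\phi_d$, where $\phi_i$ is bounded by $f_i$, $f_{i+1}$ and the path $\pi_i\subset\tau$ between their endpoints. This path may be a single vertex.

The graph $J$ consists of $\tau^+$, $\tau^-$, and the $d$ edges formed by joining $f_i^+$ to $f_{i+1}^-$. It has $2k+2$ vertices. Its faces are $\psi_i=\phi_i^+\cup\phi_{i+1}^-$. The boundary of $\psi_i$ is the cycle made of $\pi_i^+$, $\pi_{i+1}^-$ and two of the joined edges. Thus $J$ is nonseparable. For $i\neq j$, the vertices common to $\psi_i$ and $\psi_j$ are those of
\begin{equation}\label{Eq:Common}
(\pi_i\cap\pi_j)^+\ \cup\ (\pi_{i+1}\cap\pi_{j+1})^-.
\end{equation}
By Lemma~\ref{Lem:NoCycles}, it suffices to show that there are at most two.

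Suppose $\pi_l\cap\pi_m$ has more than one vertex, where $l\neq m$. This intersection is a path. An interior vertex of it would have degree two in $G$. So the path is a single edge $e$, and $\phi_l,\phi_m$ are the two faces along $e$.

Now $f_n$ and $f_{n+1}$ end in different components of $\tau-e$ exactly when $\pi_n$ contains $e$, that is, when $n\in\{l,m\}$. Hence $f_{l+1},\dots,f_m$ end in one component $\tau_1$, and $f_{m+1},\dots,f_l$ end in the other, $\tau_2$. Each component contains a leaf of $\tau$, and a leaf is joined to $z$ by at least two edges. So both lists have length at least two. It follows that
\[
\pi_{l+1},\ \pi_{m-1}\subset\tau_1\qquad\text{and}\qquad\pi_{m+1},\ \pi_{l-1}\subset\tau_2.
\]
Therefore $\pi_{l+1}\cap\pi_{m+1}$ and $\pi_{l-1}\cap\pi_{m-1}$ are both empty.

So if either intersection in \eqref{Eq:Common} has more than one vertex, then it has exactly two and the other is empty. In every case there are at most two vertices in total.
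\end{proof}

For $k=1$, the graph $J$ is the complete graph on four vertices, with two edges possibly repeated. Its polyhedron is the regular ideal octahedron.

\begin{proposition}\label{Prop:Recut}
Let $H$ be a nonseparable plane graph, let $X$ be a set of vertices, and let $z\notin X$ be a vertex. Let $e_1,\dots,e_k$ be distinct bridges of $H-z$, with $k\geq1$, and let $A_0,\dots,A_k$ be the components of $H-z-\{e_1,\dots,e_k\}$. Suppose at least three edges of $H$ leave each $A_s$.

Let $H_s$ be obtained from $H$ by collapsing the subgraph $H-A_s$ to one vertex, again called $z$, and let $X_s=(X\cap A_s)\cup\{z\}$. Then each $H_s$ is a nonseparable plane graph, and
\[
V(N(H,X))\ \geq\ k\,\voct+\sum_{s=0}^kV(N(H_s,X_s)).
\]
\end{proposition}

\begin{proof}
Let $G$ be obtained from $H$ by collapsing each $A_s$ to a vertex $u_s$. Then $G-z$ is a tree $\tau$ with edges $e_1,\dots,e_k$, and every $u_s$ has degree at least three. Each component of $\tau-u_s$ contains a leaf of $\tau$, and each leaf is joined to $z$. So $G-u_s$ is connected. Hence $G$ is nonseparable and $H-A_s$ is connected. In particular, $H_s$ is a plane graph.

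The graph $H_s-z=A_s$ is connected. For a vertex $v\in A_s$, the graph $H_s-v$ is a quotient of $H-v$, so it is connected too. Thus $H_s$ is nonseparable.

The connected graph $H-A_s$ lies in one face of $A_s$. A thin neighbourhood of $A_s$, together with all its other faces, is a disk $E_s\subset\bdy Q(H)$. The disks $E_s$ are disjoint. The curve $\bdy E_s$ crosses once each band leaving $A_s$, and otherwise lies in blue faces. Push the interiors of the $E_s$ into the ball, and colour the resulting disks red. They divide $Q(H)$ into $Q(G)$ and $Q(H_0),\dots,Q(H_k)$, with $u_s\in G$ glued to $z\in H_s$.

Do this in both balls of $N(H,X)$. The pieces $Q(G)^\pm$ are glued along $z$, and form the ball $Q(J)$ of Lemma~\ref{Lem:TwoTrees}. The pieces $Q(H_s)^\pm$ are glued to each other along the vertices of $A_s-X$. These gluings agree with Definition~\ref{Def:NHX} for $H_s$, because the edges at those vertices and their cyclic order have not changed. Ungluing the new disks therefore gives
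\[
Q(J)\ \sqcup\ N(H_0,X_0)\ \sqcup\dots\sqcup\ N(H_k,X_k).
\]
The result follows from Lemmas~\ref{Lem:Moves}(1) and~\ref{Lem:TwoTrees}.
\end{proof}

\section{Combinatorics}\label{Sec:combinatorics}

The bridges needed for Proposition~\ref{Prop:Recut} come from real edges of cycles. A cycle with no real edge acquires one when we split the graph, but splitting is allowed only at free vertices. We therefore free the vertices in order, moving outward through the tree of skeletons.

\begin{definition}
Fix a decomposition of $H$. A cycle skeleton is \emph{hollow} if all its edges are virtual. A \emph{gap} of a cycle skeleton is a vertex at which both of its edges are virtual. Set
\[
g(H)=\sum_{\text{cycles }C}\#\{\text{gaps of }C\}\ -\ 2\,\#\{\text{hollow cycles}\}.
\]
\end{definition}

\begin{theorem}\label{Thm:Induction}
Let $H$ be a nonseparable plane graph with a decomposition. Let $X$ be a set of vertices such that
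\begin{enumerate}
\item[$(i)$] $X$ is contained in one skeleton $K$, which is not a hollow cycle, and
\item[$(ii)$] no vertex of $X$ is a gap of a non-hollow cycle.
\end{enumerate}
Then $V(N(H,X))\geq 2w(H)+\voct\,g(H)$.
\end{theorem}

\begin{proof}
We use induction, first on the number of vertices outside $X$ and then on the number of skeletons.

\smallskip
{\bf Case 1:} Some vertex $z$ of $K$ is not in $X$. Let $C_1,\dots,C_k$ be the non-hollow cycles that have $z$ as a gap. If $k=0$, then $X\cup\{z\}$ satisfies $(i)$ and $(ii)$, and we finish by Lemma~\ref{Lem:Moves}(1) and induction.

Suppose $k\geq1$. Choose a real edge $e_j$ in each $C_j$. It does not meet $z$, since $z$ is a gap. The graph $H-z$ is built from the path $C_j-z$ by substituting connected graphs for its virtual edges, and attaching a connected graph at each end. So $e_j$ is a bridge of $H-z$.

The graph $C_j-z-e_j$ consists of two paths, one on each side of this bridge. Collapse one side of the bridge into $z$. The skeletons attached to that side disappear. The cycle $C_j$ is replaced by a cycle made of the other path, the virtual edge joining that path to $z$, and the real edge $e_j$, which now ends at $z$. All other skeletons are unchanged. Call the two cycles obtained from the two sides the \emph{halves} of $C_j$.

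Now replace every $C_j$ by its two halves. The tree of skeletons falls into $k+1$ trees. Applying the previous paragraph to one $e_j$ at a time shows that these are decompositions of the graphs $H_0,\dots,H_k$ of Proposition~\ref{Prop:Recut}.

Each $H_s$ contains a half. The virtual edge of that half at $z$ leads to a skeleton that contains $z$ and is not a cycle. So $z$ has degree at least three in $H_s$, which means that at least three edges leave $A_s$. Thus Proposition~\ref{Prop:Recut} applies.

The $3$-connected skeletons and the hollow cycles are unchanged. The gaps of the two halves of $C_j$ are exactly the gaps of $C_j$ other than $z$. Hence
\[
\sum w(H_s)=w(H)\qquad\text{and}\qquad\sum g(H_s)=g(H)-k.
\]
Moreover, each $X_s$ satisfies $(ii)$, because $z$ is no longer a gap of any non-hollow cycle. For $(i)$, if $H_s$ contains $K$ or a half of $K$, then $X_s$ lies in that skeleton. Otherwise $X_s=\{z\}$, which lies in a half, and halves are not hollow.

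Each $H_s$ has fewer vertices outside $X_s$ than $H$ has outside $X$. By Proposition~\ref{Prop:Recut} and induction,
\[
V(N(H,X))\geq k\,\voct+2w(H)+\voct\,(g(H)-k),
\]
as required.

\smallskip
{\bf Case 2:} Every vertex of $K$ is in $X$, and $K$ has a virtual edge $xy$. Let $K''$ be the skeleton adjacent to $K$ across this edge. Split $H$ there into $H'$, containing $K$, and $H''$, containing $K''$. The edge $xy$ becomes real in both. By Lemma~\ref{Lem:Moves}(2), applied in each ball,
\[
V(N(H,X))=V(N(H',X))+V(N(H'',\{x,y\})).
\]
Condition $(i)$ holds for both terms, using $K$ and $K''$. Condition $(ii)$ holds as well. Indeed, no gaps are created, and the only cycle that can stop being hollow is $K''$, in which $x$ and $y$ are no longer gaps.

Clearly $w(H')+w(H'')=w(H)$, and we claim that $g(H')+g(H'')=g(H)$. If $K$ or $K''$ was a non-hollow cycle, then $x$ and $y$ were not gaps of it, by $(ii)$, so its contribution is unchanged. If $K''$ was hollow, it loses two gaps and stops being hollow, and these changes cancel. This proves the claim. Both graphs have fewer skeletons than $H$, and no more non-free vertices, so induction applies.

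\smallskip
{\bf Case 3:} Every vertex of $K$ is in $X$, and $K$ has no virtual edge. Then $H=K$ and $g(H)=0$. The complex $N(H,X)$ is two disjoint balls, so $V(N(H,X))=2V(Q(K))\geq2w(H)$.
\end{proof}

It remains to read $g(H)$ from the diagram. Recall that a diagram is \emph{twist-reduced} if any curve that meets it only by passing through two crossings has, on one side, just a string of bigons joining those crossings. Every reduced, prime alternating diagram can be made twist-reduced by flypes.

\begin{lemma}\label{Lem:Count}
Let $H$ be the red Tait graph of a reduced, prime, twist-reduced alternating diagram of a hyperbolic link $L$, with its Tutte decomposition. Then $g(H)=a_R\geq0$. Moreover, $a(L)$ does not depend on the choice of such a diagram.
\end{lemma}

\begin{proof}
By additivity,
\[
|H|-2=\sum\nolimits_i(r_i-2)+\sum\nolimits_{\text{cycles }C}(|C|-2).
\]
The red bigons are the vertices of degree two in $H$, and there are $|H|-r$ of them. They are exactly the vertices of cycle skeletons at which both edges are real, because every other vertex lies in a skeleton that is not a cycle.

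Any two real edges of a cycle $C$ are crossed by a curve that meets $H$ nowhere else. As the diagram is twist-reduced, one of the two arcs of $C$ between them contains no virtual edge. So the real edges of $C$ are consecutive. Also $C$ has a virtual edge, since $L$ is not a $(2,q)$-torus link.

If $C$ is not hollow, exactly two of its vertices therefore meet one edge of each kind, and $|C|-2$ counts its gaps and its bigons. If $C$ is hollow, $|C|-2$ is its number of gaps minus two. Summing gives $\sum(|C|-2)=g(H)+|H|-r$, and so $g(H)=a_R$.

The same count shows that a cycle with $\nu$ virtual edges contributes $\nu-2$ to $g(H)$ if it is hollow, and $\nu-1$ otherwise. These numbers are nonnegative. They depend only on the cycle matroid of $H$, as does the Tutte decomposition~\cite{CE}. Flypes preserve the cycle matroids of both Tait graphs, so $a(L)$ is an invariant by the flyping theorem~\cite{MT}.
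\end{proof}

\section{Volume bounds}\label{Sec:volume}

\begin{theorem}\label{Thm:Main}
For any hyperbolic alternating link $L$,
\[
\vol(L)\ \geq\ \volp(L)+\voct\,a(L)\ \geq\ \volp(L)+\frac{\voct}{2}\Big((t-2)-\sum\nolimits_i(c_i-2)\Big).
\]
The middle term is at least as large as each of the bounds \eqref{Eq:AST} and \eqref{Eq:CKP}.
\end{theorem}

\begin{proof}
Let $H$ be the red Tait graph of a reduced, prime, twist-reduced alternating diagram. Apply Theorem~\ref{Thm:Induction} with $X=\emptyset$, and with $K$ any skeleton that has a real edge. Together with Lemma~\ref{Lem:Link}, equation~\eqref{Eq:volp} and Lemma~\ref{Lem:Count}, this gives
\begin{equation}\label{Eq:Chain}
\vol(L)\ \geq\ \tfrac12\,\vtet\|D(M\cut B)\|\ \geq\ \volp(L)+\voct\,a_R.
\end{equation}
Exchanging colours gives the same bound with $a_B$. This proves the first inequality. Since $r+b=t+2$ and $r_i+b_i=c_i+2$, we have $a_R+a_B=(t-2)-\sum(c_i-2)$, which proves the second.

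The bound is at least \eqref{Eq:CKP} because $a(L)\geq0$. To compare it with \eqref{Eq:AST}, write
\[
\volp(L)+\voct\,a_R=\voct\,(r-2)+\sum\nolimits_i\big(2\vol(P_i)-\voct(r_i-2)\big).
\]
Each term of the sum is nonnegative by \eqref{Eq:Miyamoto}, and the same holds for blue.
\end{proof}

\subsection{The case of equality}
We use the following result, in which the manifolds and the surface may have cusps.

\begin{theorem}[{\cite[Theorem~5.5]{CFW}}]\label{Thm:CFW}
Let $Y_1$ and $Y_2$ be irreducible, atoroidal and acylindrical, with common boundary an orientable surface $F$ of finite type whose components have negative Euler characteristic. Then the union $Y_1\cup_FY_2$ and the doubles $DY_1$, $DY_2$ are hyperbolic, and
\[
2\vol(Y_1\cup_FY_2)>\vol(DY_1)+\vol(DY_2)
\]
unless $F$ is totally geodesic in $Y_1\cup_FY_2$.
\end{theorem}

The complement of a checkerboard surface need not be acylindrical. To get around this, we cut a finite cover along a single lift of the surface. Here a surface is \emph{quasifuchsian} if it is $\pi_1$-injective, nonelementary and geometrically finite, with no accidental parabolics.

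\begin{proposition}\label{Prop:Rigidity}
Let $S$ be a connected, properly embedded, quasifuchsian surface in a cusped hyperbolic $3$-manifold $M$. If $\|M\|=\frac12\|D(M\cut S)\|$, then $\pi_1(S)$ preserves a plane in $\HH^3$.
\end{proposition}

\begin{proof}
Let $\Sigma=\pi_1(S)$. Being geometrically finite, $\Sigma$ is relatively quasiconvex~\cite{Hruska} and separable~\cite{Wise} in $\pi_1(M)$. Hruska and Wise \cite[Theorem~9.3]{HW} show that such a subgroup lies in a finite index subgroup $\Gamma$ for which $\Sigma\cap\gamma\Sigma\gamma^{-1}$ is elliptic or parabolic whenever $\gamma\in\Gamma-\Sigma$. Let $M'\to M$ be the corresponding cover, of degree $p$. The surface $S$ lifts homeomorphically to $S_0\subset M'$, and no loxodromic element of $\Gamma$ preserves two different lifts of $S_0$ to $\HH^3$.

Let $Y=M'\cut S_0$, with parabolic locus $Y\cap\bdy M'$. It is irreducible and atoroidal, and we claim it is acylindrical. An essential annulus with both ends on the frontier of $S_0$ lifts to a strip joining two different lifts of $S_0$. Its core preserves both lifts, so the core is parabolic. The core is also parabolic if an end lies on the parabolic locus. Since there are no accidental parabolics, the ends of such an annulus can be moved into $\bdy M'$. As $M'$ has no essential annuli, the annulus is then parallel into the parabolic locus. Finally, an essential rectangle with two opposite sides on the parabolic locus would give two lifts of $S_0$ preserved by two parabolics with different fixed points, and hence by a loxodromic. This proves the claim. In particular, the double $DY$ is hyperbolic.

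Let $S'$ be the full preimage of $S$ in $M'$. The two copies of $S'-S_0$ in $DY$ are $\pi_1$-injective. Cutting $DY$ along them and doubling gives a double cover of $D(M'\cut S')$, as in Lemma~\ref{Lem:Moves}(1). Two applications of Theorem~\ref{Thm:AST} now give
\[
2\|M'\|\ \geq\ \|DY\|\ \geq\ \|D(M'\cut S')\|\ =\ p\,\|D(M\cut S)\|\ =\ 2\|M'\|.
\]
Thus $2\vol(M')=\vol(DY)$.

If $S_0$ separates $M'$, let $Y_1,Y_2$ be the two components of $Y$. Otherwise, the double cover of $M'$ dual to $S_0$ is the union of two copies $Y_1,Y_2$ of $Y$. In both cases $2\vol(Y_1\cup Y_2)=\vol(DY_1)+\vol(DY_2)$. By Theorem~\ref{Thm:CFW}, the common boundary is totally geodesic. So a finite index subgroup of $\Sigma$, and hence $\Sigma$ itself, has a round circle as its limit set.
\end{proof}

\begin{theorem}\label{Thm:Equality}
A hyperbolic alternating link $L$ satisfies $\volp(L)=\vol(L)$ if and only if it has a reduced alternating diagram whose projection is the $1$-skeleton of the octahedron, the cuboctahedron or the icosidodecahedron. In particular, $\volp(K)<\vol(K)$ for every hyperbolic alternating knot $K$.
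\end{theorem}

\begin{proof}
Equality holds for these three links by \cite[Remark~3.15]{Gan}. They have three, four and six components, so none is a knot.

Conversely, suppose $\volp(L)=\vol(L)$. Then both inequalities in \eqref{Eq:Chain} are equalities. The surface $B$ is quasifuchsian \cite{Adams07, FKP14}, so $\pi_1(B)$ preserves a plane by Proposition~\ref{Prop:Rigidity}. An embedded essential surface with this property is either isotopic to a totally geodesic surface, or bounds a twisted $I$-bundle over one. The latter is impossible, since $B$ meets a meridian once and so does not separate. Thus $B$ is totally geodesic, and by symmetry so is the red surface.

Gan \cite[Theorem~3.16]{Gan} proved that if both checkerboard surfaces of a reduced alternating diagram of a hyperbolic link are totally geodesic, then the link is one of the three above.
\end{proof}

\subsection{Asymptotically sharp volume bounds}
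The next result shows that neither term of Theorem~\ref{Thm:Main} can be multiplied by a constant greater than one.

\begin{theorem}\label{Thm:Sharp}
There are hyperbolic alternating links $L_m$ such that, as $m\to\infty$,
\[
\frac{\volp(L_m)+\voct\,a(L_m)}{\vol(L_m)}\to1,
\]
while
\[
\frac{\volp(L_m)}{\vol(L_m)}\to\frac23\qquad\text{and}\qquad\frac{\voct(\max\{r,b\}-2)}{\vol(L_m)}\to\frac23.
\]
\end{theorem}

\begin{proof}
Start with the weaving link $W(m,m)$, $m\geq3$, which has $c=m(m-1)$ crossings. Its regions are two $m$-gons together with triangles and quadrilaterals, and there are $c/2+O(m)$ regions of each colour. Its Tait graphs are $3$-connected, and $\volp(W(m,m))/c\to\voct$; see \cite[Example~3.5 and Section~5.3]{CKP}.

Let $k=c/2$. Replace one edge of the red Tait graph by a path of $k$ doubled edges, and let $L_m$ be the resulting alternating link. Its diagram is reduced, prime and twist-reduced, and $L_m$ is hyperbolic. The Tutte decomposition consists of the original Tait graph, a hollow cycle of length $k+1$, and $k$ bonds. Hence
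\[
\volp(L_m)=\volp(W(m,m)),\quad a(L_m)=k-1,\quad\max\{r,b\}=c+O(m).
\]
Theorem~\ref{Thm:Main} gives $\vol(L_m)\geq(\frac32+o(1))\,\voct\,c$.

For the upper bound, Adams \cite[Theorems~2.2 and~4.1]{Adams17} shows that the volume is at most a sum over the regions of the diagram. In this sum a bigon contributes $0$, a triangle or quadrilateral at most $\voct$, and an $n$-gon at most $2\pi\log(n/2)$. Our diagram has $c+k+1$ regions that are not bigons. At most six of them have more than four sides, and these have $O(m^2)$ sides. So $\vol(L_m)\leq\frac32\voct\,c+O(\log m)$. All three limits follow.
\end{proof}

\subsection{Comparison to other volume bounds}
By the proof of Lemma~\ref{Lem:Count}, Theorem~\ref{Thm:Main} is strictly stronger than \eqref{Eq:CKP} exactly when some cycle in the Tutte decomposition of one of the Tait graphs has at least two virtual edges. The gain is already visible for small knots.

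\begin{example}
The knot with Conway symbol $8^*21$ is obtained from $8_{18}$ by replacing a crossing with a rational tangle that has two twist regions. It has $t=9$, $\max\{r,b\}=6$ and $a=1$, and the same Andreev polyhedron as $8_{18}$. The two bounds in \eqref{Eq:AST} are about $14.66$ and $12.82$. The bound \eqref{Eq:CKP} is about $12.05$, by \cite[Example~5.7]{CKP}. Theorem~\ref{Thm:Main} gives about $15.71$.
\end{example}

\begin{remark}
One might expect that ungluing disks in any checkerboard complex costs at least $\frac12\voct(|C|-2)$ for each cycle $C$ that it creates. This would give a shorter proof of Theorem~\ref{Thm:Main}, but it is false. For the graph of the triangular prism, $V=2\voct\approx7.33$. Cutting along a disk around one lateral edge gives the wheel with four spokes, for which $V\approx6.02$, and a graph with a cycle skeleton of length three. But $6.02+\frac12\voct>7.33$. So the argument has to use the way the checkerboard polyhedra are glued.
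\end{remark}

The first inequality of Theorem~\ref{Thm:Main} is an equality for the three links of Theorem~\ref{Thm:Equality}. It is also an equality for the Whitehead link, where $\volp=0$ and $a=1$. By \eqref{Eq:Chain} and Proposition~\ref{Prop:Rigidity}, equality forces at least one checkerboard surface to be totally geodesic.

\begin{question}
For which hyperbolic alternating links is $\vol(L)=\volp(L)+\voct\,a(L)$?
\end{question}

\end{document}
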